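# Robust Hybrid Systems Completeness by Local Provability

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper gives a short proof of the theorem of Abou El Wafa and Platzer that every valid strict robust reachability sentence of differential dynamic logic is provable. A single structural induction shows that a strict formula that is true in a state is *provable on a neighborhood* of that state. Loops are unfolded along one run, and differential equations are handled by one explicit barrier function. The proof needs no ordinal ranks, no Euler approximation and no separate proof that the semantics is open.

## 1 Introduction

Differential dynamic logic (dL) expresses properties of hybrid systems, which combine programs with differential equations. No sound and effective calculus proves all of its valid formulas. Abou El Wafa and Platzer [1] identified a large fragment for which completeness is nevertheless possible. In its *strict robust reachability* formulas, conclusions use strict inequalities and universal choices are bounded, while reachability may involve arbitrarily many loop iterations and arbitrarily long evolutions.

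Their proof first establishes that strict formulas define open sets. It then eliminates box modalities, replaces differential equations by loops that run Euler's method with error bounds, and reduces valid sequents to simpler valid sequents. These reductions enlarge formulas, so termination requires an ordinal rank, nested inductions and König's lemma.

This paper considers *one state at a time* instead. A formula is *locally provable* if each state that satisfies it has a neighborhood, defined in real arithmetic, that provably implies the formula. Near one state, it is enough to choose one disjunct, one witness, one number of iterations and one trajectory. For example, no single value of $x$ satisfies $y<x<y+1$ for all $y\in[0,2]$, but near any given $y$ a single value does. Every construct of the fragment preserves local provability, and completeness follows.

**Contributions.** First, an ordinary structural induction replaces the transfinite induction on sequents, and yields openness of the semantics as a by-product (Sections 4.1 and 4.3). Second, a single polynomial differential invariant replaces the Euler axiom and its error analysis (Section 4.2). Third, of the axioms introduced in [1], only one elementary consequence is needed: solutions with a clock leave every bounded set (Section 3). The whole fragment is covered, including modalities nested in tests and evolution domains. No lemma of [1] and no earlier completeness theorem for dL is assumed.

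**Related Work.** The fragment, the theorem and the use of compactness are due to [1]. So is the idea of turning bounded continuous safety into reachability, and Lemma 7 adapts the first-exit argument given there. Unfolding diamond loops, and inducting on programs for all postconditions at once, are classical techniques of dynamic logic [2, 11].

The closest work on the continuous part is by Platzer and Qian [6]. They prove completeness for open arithmetic properties of compact initial value problems by certifying approximate solutions with differential invariants. Section 4.2 follows that strategy, but only needs it near one trajectory. Their later work [7] treats bounded-time safety without a positive safety margin. The refinement of liveness by invariance properties comes from Tan and Platzer [12].

Barrier certificates were introduced by Prajna and Jadbabaie [9], and Lemma 5 is an elementary converse theorem for them, in the tradition of [10]. Making a smooth certificate polynomial by approximating it together with its derivatives is a known device [3, 14].

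## 2 Differential Dynamic Logic and Robustness

This section fixes notation for dL (Section 2.1) and recalls the fragment defined in [1] (Section 2.2).

### 2.1 Syntax and Semantics

Terms $v,w$ are polynomials with rational coefficients, and $\mathsf x,\mathsf v$ are tuples of variables and terms. Formulas $P,Q,R$ of dL are built from inequalities by the first-order connectives and the modalities $\langle\alpha\rangle P$ and $[\alpha]P\equiv\neg\langle\alpha\rangle\neg P$. A formula is *arithmetic* if it has no modalities and is a *sentence* if it has no free variables.

A state $\omega$ assigns real values to the variables, and $\omega_x^a$ is $\omega$ with the value of $x$ changed to $a$. The set of states satisfying $P$ is $\llbracket P\rrbracket$. A formula is *valid*, written $\vDash P$, if every state satisfies it.

The formula $\langle\alpha\rangle P$ holds if some run of the program $\alpha$ ends in $\llbracket P\rrbracket$. Assignments $x:=v$, tests $?Q$, choices $\cup$, compositions $;$ and finite repetitions ${}^*$ have their usual meaning. The continuous program $\mathsf x'=\mathsf v\,\&\,Q$ follows the differential equation for any duration $t\ge0$ such that the solution exists and satisfies $Q$ throughout $[0,t]$. Variables outside $\mathsf x$ stay constant, and an omitted domain $Q$ is *true*. As in [1], every differential equation contains the clock $\tau'=1$.

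**Differential Equations.** A polynomial initial value problem has a unique maximal solution, defined on an open interval. If this solution stays bounded in forward time, it exists for all future times [13], and then its clock is unbounded. Consequently:

$$\text{along every maximal solution, } \mathsf x \text{ is unbounded in forward time.}\tag{1}$$

### 2.2 Robust Reachability Fragment

The *strict* formulas $\varphi$ and programs $\alpha$, and the *non-strict* formulas $\rho$ and programs $\beta$, of the robust reachability fragment are:

$$
\begin{aligned}
\varphi&::= v>w\mid\varphi\lor\varphi\mid\varphi\land\varphi\mid\exists x\,\varphi\mid\forall_Ix\,\varphi\mid\langle\alpha\rangle\varphi\mid[\beta]\varphi\\
\rho&::= v\ge w\mid\rho\lor\rho\mid\rho\land\rho\mid\exists_Ix\,\rho\mid\forall x\,\rho\mid\langle\beta\rangle\rho\mid[\alpha]\rho\\
\alpha&::= x:=v\mid{?\varphi}\mid\alpha\cup\alpha\mid\alpha;\alpha\mid\alpha^*\mid\mathsf x'=\mathsf v\,\&\,\varphi\\
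\beta&::= x:=v\mid{?\rho}\mid\beta\cup\beta\mid\beta;\beta\mid\mathsf x'=\mathsf v\,\&\,\rho\land|\mathsf x|\le k
\end{aligned}
$$

The bounded quantifiers range over $I=[v,w]$, whose endpoint terms do not mention $x$. The term $k$ mentions no variable of $\mathsf x$, and $|\cdot|$ is the maximum norm.

## 3 Axioms and Rules of dL

The calculus of [1] is the standard dL calculus [4, 8] with additional axioms for differential equations. Below, $\vdash$ denotes derivability in the sound part of it that is listed in this section. Completeness for this part carries over to the full calculus.

### 3.1 Basic dL Calculus

The basis is classical first-order reasoning, with all valid arithmetic formulas as axioms (rule $\mathbb R$). *Modal reasoning* consists of the duality $\langle\alpha\rangle P\leftrightarrow\neg[\alpha]\neg P$, the axiom $[\alpha](P\to Q)\to([\alpha]P\to[\alpha]Q)$, and the rule that infers $[\alpha]P$ from $P$. It makes both modalities monotone and derives $[\alpha](P\to Q)\to(\langle\alpha\rangle P\to\langle\alpha\rangle Q)$.

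The axioms for arbitrary programs are:

$$
\begin{aligned}
\langle ?Q\rangle P&\leftrightarrow Q\land P &
\langle\alpha_1\cup\alpha_2\rangle P&\leftrightarrow\langle\alpha_1\rangle P\lor\langle\alpha_2\rangle P\\
\langle\alpha_1;\alpha_2\rangle P&\leftrightarrow\langle\alpha_1\rangle\langle\alpha_2\rangle P\qquad &
\langle\alpha^*\rangle P&\leftrightarrow P\lor\langle\alpha\rangle\langle\alpha^*\rangle P
\end{aligned}
$$

The assignment axiom is needed only for arithmetic $P$, where it proves $\langle x:=v\rangle P$ equivalent to an arithmetic formula.

### 3.2 Continuous Program Axioms

A *rectangle* $B$ is a conjunction of constraints $a_i<z_i<b_i$ on distinct variables, with rational $a_i<b_i$. Its closure $\overline B$ has $\le$ in place of $<$. The Lie derivative of a term $g$ along $\mathsf x'=\mathsf v$ is $\dot g=\sum_i\frac{\partial g}{\partial x_i}v_i$.

$$
\begin{array}{ll}
\text{DW}&[\mathsf x'=\mathsf v\,\&\,Q]Q\\[2pt]
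\text{dI}&\text{from } Q\to\dot g\le0 \text{ infer } g\le0\to[\mathsf x'=\mathsf v\,\&\,Q]\,g\le0\\[2pt]
\text{DR}&[\mathsf x'=\mathsf v\,\&\,R]Q\land\langle\mathsf x'=\mathsf v\,\&\,R\rangle P\to\langle\mathsf x'=\mathsf v\,\&\,Q\rangle P\\[2pt]
\text{Uniq}&\langle\mathsf x'=\mathsf v\,\&\,Q\rangle P\land\langle\mathsf x'=\mathsf v\,\&\,R\rangle P\to\langle\mathsf x'=\mathsf v\,\&\,Q\land R\rangle P\\[2pt]
\text{Enc}&B\land[\mathsf x'=\mathsf v\,\&\,\overline B]B\to[\mathsf x'=\mathsf v]B\\[2pt]
\text{Esc}&\langle\mathsf x'=\mathsf v\rangle\,|\mathsf x|>k\qquad(k\in\mathbb Q)
\end{array}
$$

The first five are standard axioms or derived rules of dL: see [5] for DW and dI, [8] for Uniq, and [12] for DR and Enc. Axiom Uniq holds because the shorter of two runs satisfies both domains. Axiom Enc is the enclosure rule of [12], specialized to rectangles. It says that a solution cannot leave $B$ without meeting its boundary.

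**Escape.** Axiom Esc is sound by (1). It is a variant of the bounded existence axiom of [12]. In the calculus of [1], it follows from the duality axiom

$$[\mathsf x'=\mathsf v\,\&\,\rho\land|\mathsf x|\le k]\varphi\;\leftrightarrow\;\langle\mathsf x'=\mathsf v\,\&\,\varphi\lor|\mathsf x|>k\rangle(\neg\rho\lor|\mathsf x|>k).$$

For $\rho\equiv0\ge0$ and $\varphi\equiv1>0$, the left side is provable by modal reasoning, and the right side gives Esc by DR and monotonicity.

Axioms Enc and Esc are used only through one consequence. If a rectangle $B$ constrains all variables of $\mathsf x$, then Esc with a large $k$ gives $\vdash\neg[\mathsf x'=\mathsf v]B$. Hence Enc yields

$$\vdash B\to\langle\mathsf x'=\mathsf v\,\&\,\overline B\rangle\neg B.\tag{Exit}$$

**Unused Axioms.** Avoiding the general duality axiom and the Euler axiom also matters for soundness. As printed in the extended version of [1], both have invalid instances in which the domain fails initially. For the duality axiom, take $\tau'=1$, $k=1$, $\rho\equiv0\ge1$ and $\varphi\equiv0>1$. At $\tau=0$ only its left side is true. For the Euler axiom, take the domain $0>1$ and the postcondition $1>0$. Its continuous side is false, while its discrete side holds with zero iterations. The proof below does not depend on how these cases are repaired.

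## 4 Completeness for Robust Reachability

**Theorem 1 (Completeness [1]).** *For every strict robust reachability sentence $\varphi$, $\ \vDash\varphi$ if and only if $\vdash\varphi$.*

The proof introduces local provability (Section 4.1), shows that continuous programs preserve it (Section 4.2), and concludes by structural induction (Section 4.3). The lemmas are proved in full in Appendices A and B.

Fix a tuple $z$ of $d$ variables that contains $\tau$ and all variables of the formula to be proved. All formulas below have their free variables in $z$, so states are identified with points of $\mathbb R^d$. Rectangles constrain all of $z$ and are identified with the sets they define.

### 4.1 Local Provability

**Definition 2 (Local Provability).** An *open condition* is an arithmetic formula $U$ for which $\llbracket U\rrbracket$ is open. A dL formula $P$ is *locally provable* if every $\omega\in\llbracket P\rrbracket$ satisfies an open condition $U$ with $\vdash U\to P$.

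Open conditions are trivially locally provable. Chaining implications gives a *transfer principle*:

> **(T)** If every state in $\llbracket P\rrbracket$ satisfies some locally provable $Q$ with $\vdash Q\to P$, then $P$ is locally provable.

The formula $Q$ may depend on the state. By soundness, (T) shows in particular that provable equivalence preserves local provability.

Finitely many local proofs can be combined, so local provability extends from points to compact sets.

**Lemma 3 (Compactness).** *Let $P$ be locally provable.*

1. *The set $\llbracket P\rrbracket$ is open.*
2. *For every compact $S\subseteq\llbracket P\rrbracket$ there is an open condition $U$ with $S\subseteq\llbracket U\rrbracket$ and $\vdash U\to P$.*
3. *If an arithmetic formula $K$ defines a compact subset of $\llbracket P\rrbracket$, then $\vdash K\to P$.*

This suffices for the quantifiers and assignments of the fragment, because each of them requires its argument to hold only at a point or on a segment.

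**Lemma 4 (Discrete Closure).** *If $P$ and $Q$ are locally provable, then so are $P\lor Q$, $P\land Q$, $\exists x\,P$, $\forall_Ix\,P$, $\langle x:=v\rangle P$ and $[x:=v]P$.*

### 4.2 Continuous Programs

A trajectory that reaches an open target within an open domain can be surrounded by a polynomial funnel.

**Lemma 5 (Barrier).** *Let $f:\mathbb R^d\to\mathbb R^d$ be polynomial with $\tau$-component $1$, and let $D,T\subseteq\mathbb R^d$ be open. Suppose that the solution of $z'=f(z)$ from $\omega$ is in $T$ at some time $t\ge0$ and in $D$ throughout $[0,t]$. Then there are a rectangle $B\ni\omega$ and a polynomial $g\in\mathbb Q[z]$ with*

$$g(\omega)<0,\qquad\nabla g\cdot f<0\ \text{ on }\overline B,\qquad g>0\ \text{ on }(\overline B\setminus D)\cup(\partial B\setminus T).\tag{2}$$

Within $\overline B$, the funnel $g\le0$ is invariant, lies in the domain, and meets $\partial B$ only in the target. Since (Exit) proves that $\partial B$ is reached, reachability of the target is provable on the neighborhood $B\land g<0$ of $\omega$.

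**Lemma 6 (Continuous Reachability).** *If $Q$ and $P$ are locally provable, then so is $\langle\mathsf x'=\mathsf v\,\&\,Q\rangle P$.*

Bounded safety needs no further estimate, since it is witnessed by a run that stays safe until it has left the domain.

**Lemma 7 (Continuous Safety).** *If $\neg Q$ and $P$ are locally provable and $k$ mentions no variable of $\mathsf x$, then $[\mathsf x'=\mathsf v\,\&\,Q\land|\mathsf x|\le k]P$ is locally provable.*

### 4.3 Proof of Completeness

The claims about programs range over *all* locally provable postconditions. The induction hypothesis for a loop body can therefore be applied any finite number of times, which is why no rank is needed.

**Proposition 8.** *The following formulas are locally provable:*

1. *every strict formula $\varphi$;*
2. *$\neg\rho$ for every non-strict formula $\rho$;*
3. *$\langle\alpha\rangle P$ for every strict program $\alpha$ and every locally provable $P$;*
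4. *$[\beta]P$ for every non-strict program $\beta$ and every locally provable $P$.*

*Proof.* Use simultaneous structural induction on $\varphi,\rho,\alpha,\beta$.

*Claim 1.* Atoms $v>w$ are open conditions. Connectives and quantifiers are covered by Lemma 4, and modalities by the induction hypotheses 3 and 4.

*Claim 2.* Move the negation inward by one step. Up to provable equivalence, the result has one of the forms

$$w>v,\quad\neg\rho_1\land\neg\rho_2,\quad\neg\rho_1\lor\neg\rho_2,\quad\forall_Ix\,\neg\rho_1,\quad\exists x\,\neg\rho_1,\quad[\beta]\neg\rho_1,\quad\langle\alpha\rangle\neg\rho_1.$$

Each $\neg\rho_i$ is locally provable by hypothesis 2, so these are handled as in Claim 1.

*Claim 3.* Assignments are covered by Lemma 4, and continuous programs by hypothesis 1 and Lemma 6. For tests, choices and compositions, $\langle\alpha\rangle P$ is provably equivalent to

$$\varphi\land P,\qquad\langle\alpha_1\rangle P\lor\langle\alpha_2\rangle P,\qquad\langle\alpha_1\rangle\langle\alpha_2\rangle P,$$

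respectively. These are locally provable by the induction hypotheses and Lemma 4.

For a loop $\alpha_1^*$, put $P_0\equiv P$ and $P_{n+1}\equiv\langle\alpha_1\rangle P_n$. Each $P_n$ is locally provable, by $n$ applications of the hypothesis for $\alpha_1$. The loop axiom and monotonicity give $\vdash P_n\to\langle\alpha_1^*\rangle P$. Every state satisfying $\langle\alpha_1^*\rangle P$ satisfies some $P_n$, so (T) applies.

*Claim 4.* Assignments are covered by Lemma 4, and continuous programs by hypothesis 2 and Lemma 7. For tests, choices and compositions, $[\beta]P$ is provably equivalent to

$$\neg\rho\lor P,\qquad[\beta_1]P\land[\beta_2]P,\qquad[\beta_1][\beta_2]P,$$

respectively, and the induction hypotheses and Lemma 4 apply again. Non-strict programs have no loop case. ∎

*Proof of Theorem 1.* Provable sentences are valid by soundness. Conversely, let $\varphi$ be valid. Proposition 8, applied at any state, gives a satisfiable arithmetic formula $U$ with $\vdash U\to\varphi$. Since $\varphi$ has no free variables, $\vdash(\exists z\,U)\to\varphi$. Rule $\mathbb R$ proves $\exists z\,U$, so $\vdash\varphi$. ∎

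Two further results of [1] follow, the first from Lemma 3(1) and Proposition 8, and the second by enumerating proofs.

**Corollary 9.** *Strict formulas define open sets and non-strict formulas define closed sets. Validity of strict sentences is semi-decidable.*

## 5 Conclusion

Openness and completeness of the robust reachability fragment have a common explanation: a strict formula is provable near every state in which it is true. This property follows by structural induction. Apart from basic existence theory for differential equations, it takes only compactness, one Lipschitz estimate and the Weierstrass approximation theorem in one variable. The argument gives no bound on the size of the resulting proofs. Bounding the degree of the barriers in terms of a robustness margin is a natural next question.

## References

1. Abou El Wafa, N., Platzer, A.: Complete robust hybrid systems reachability. In: IJCAR (2026). Extended version: arXiv:2602.22853
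2. Harel, D., Kozen, D., Tiuryn, J.: Dynamic Logic. MIT Press (2000)
3. Peet, M.M.: Exponentially stable nonlinear systems have polynomial Lyapunov functions on bounded regions. IEEE Trans. Autom. Control 54(5) (2009)
4. Platzer, A.: The complete proof theory of hybrid systems. In: LICS (2012)
5. Platzer, A.: A complete uniform substitution calculus for differential dynamic logic. J. Autom. Reason. 59(2) (2017)
6. Platzer, A., Qian, L.: Axiomatization of compact initial value problems: open properties. J. ACM (2025). arXiv:2410.13836
7. Platzer, A., Qian, L.: Differential equation inductive robustness axiomatization. arXiv:2606.18685 (2026)
8. Platzer, A., Tan, Y.K.: Differential equation invariance axiomatization. J. ACM 67(1) (2020)
9. Prajna, S., Jadbabaie, A.: Safety verification of hybrid systems using barrier certificates. In: HSCC (2004)
10. Ratschan, S.: Converse theorems for safety and barrier certificates. IEEE Trans. Autom. Control 63(8) (2018)
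11. Schmitt, P.H.: Diamond formulas: a fragment of dynamic logic with recursively enumerable validity problem. Inf. Control 61(2) (1984)
12. Tan, Y.K., Platzer, A.: An axiomatic approach to existence and liveness for differential equations. Formal Aspects Comput. 33 (2021). arXiv:2004.14561
13. Walter, W.: Ordinary Differential Equations. Springer (1998)
14. Xue, B.: Sufficient and necessary smooth barrier-like conditions for continuous-time finite-horizon safety verification. arXiv:2611.04888 (2026)

## A Proofs for Local Provability

*Proof of Lemma 3.* By soundness and Definition 2, $\llbracket P\rrbracket$ is the union of the sets $\llbracket U\rrbracket$ over all open conditions $U$ with $\vdash U\to P$. This proves part 1. Finitely many of these sets cover $S$, and the disjunction of their conditions proves part 2. (The empty disjunction is $0>1$.) For part 3, apply part 2 to $S=\llbracket K\rrbracket$ and prove $K\to U$ by rule $\mathbb R$. ∎

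*Proof of Lemma 4.* Disjunction is an instance of (T). For conjunction, conjoin the two open conditions.

Let $O$ be one of $\exists x$, $\forall_{[v,w]}x$, $\langle x:=v\rangle$ and $[x:=v]$, and let $\omega\in\llbracket OP\rrbracket$. Choose a compact set $S\subseteq\llbracket P\rrbracket$ as follows:

- for $\exists x$, one witnessing state $\omega_x^a$;
- for $\forall_{[v,w]}x$, the possibly empty segment $\{\omega_x^a:v(\omega)\le a\le w(\omega)\}$;
- for an assignment, the successor state $\omega_x^{v(\omega)}$.

Take $U$ for $S$ from Lemma 3(2). Then $\omega$ satisfies $OU$, and $\vdash OU\to OP$ by monotonicity. The formula $OU$ is arithmetic, or provably equivalent to an arithmetic formula by the assignment axiom. So it remains to check that $\llbracket OU\rrbracket$ is open.

For an assignment, it is a continuous preimage of $\llbracket U\rrbracket$. For $\exists x$, it is a union of such preimages. For $\forall_{[v,w]}x$, it is

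$$\llbracket v>w\rrbracket\;\cup\;\bigl\{\nu:\nu_x^{(1-s)v(\nu)+s\,w(\nu)}\in\llbracket U\rrbracket\text{ for all }s\in[0,1]\bigr\},$$

and the second set is open because $[0,1]$ is compact. ∎

## B Proofs for Continuous Programs

*Proof of Lemma 5.* Let $\|\cdot\|$ be the Euclidean norm. Parametrize the maximal solution $\gamma$ through $\omega$ by its clock, so that $\gamma(s)$ has $\tau$-coordinate $s$. By assumption there are $s_0\le s_1$ with $\gamma(s_0)=\omega$, $\gamma([s_0,s_1])\subseteq D$ and $\gamma(s_1)\in T$.

*The rectangle.* The sets $D$ and $T$ and the interval of existence are open. So there are rationals $a<m<s_0$ and $b>s_1$ such that $\gamma$ is defined on $[a,b]$, $\gamma([a,b])\subseteq D$ and $\gamma(b)\in T$. By compactness, choose $r>0$ such that the open $r$-ball around $\gamma(s)$ lies in $D$ for every $s\in[a,b]$, and the one around $\gamma(b)$ lies in $T$. Choose an integer $n>r+\max_{[a,b]}\|\gamma\|$. Let $B$ confine $\tau$ to $(a,b)$ and every other coordinate to $(-n,n)$. Then $\omega\in B$ and $\gamma([a,b])\subseteq\overline B$.

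*A smooth barrier.* Let $L\ge0$ be a Lipschitz constant of $f$ on $\overline B$, and choose $\delta>0$ with $\delta(b-m)e^{2Lb}<r^2$. For $z\in\overline B$ with clock coordinate $\tau$, put

$$G(z)=e^{-2L\tau}\,\|z-\gamma(\tau)\|^2-\delta(\tau-m).$$

This function satisfies the three conditions (2). First, $G(\omega)=-\delta(s_0-m)<0$. Second, since $\gamma'=f(\gamma)$ and $f$ has $\tau$-component $1$,

$$\nabla G\cdot f=2e^{-2L\tau}\Bigl(\bigl(z-\gamma(\tau)\bigr)\cdot\bigl(f(z)-f(\gamma(\tau))\bigr)-L\|z-\gamma(\tau)\|^2\Bigr)-\delta\;\le\;-\delta.$$

Third, suppose that $z\in\overline B$ and $G(z)\le0$. Then $\tau\ge m>a$ and

$$\|z-\gamma(\tau)\|^2\le\delta(b-m)e^{2Lb}<r^2.$$

Hence $z\in D$, and all coordinates of $z$ other than $\tau$ lie in $(-n,n)$. If moreover $z\in\partial B$, this leaves only $\tau=b$, so $z\in T$.

*A polynomial barrier.* The conditions (2) are strict inequalities on compact sets. They therefore persist when $G$ and $\nabla G$ are perturbed by a uniformly small amount on $\overline B$. Now $G$ is a polynomial in $z$ whose finitely many coefficients are $C^1$ functions of $\tau\in[a,b]$. Each coefficient can be uniformly approximated, together with its derivative, by rational polynomials in $\tau$: apply the Weierstrass theorem to the derivative and integrate. Substituting sufficiently close approximations gives $g$. ∎

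*Proof of Lemma 6.* Let $\omega$ satisfy $\langle\mathsf x'=\mathsf v\,\&\,Q\rangle P$. Let $f$ have the components $\mathsf v$ for the variables $\mathsf x$ and $0$ for all others, so that $\nabla g\cdot f=\dot g$ for every term $g$. The sets $D=\llbracket Q\rrbracket$ and $T=\llbracket P\rrbracket$ are open by Lemma 3(1). Take $B$ and $g$ from Lemma 5. Then $U\equiv B\land g<0$ is an open condition that holds at $\omega$.

By (2), the arithmetic formulas $\overline B\land g\le0$ and $\overline B\land g\le0\land\neg B$ define compact subsets of $\llbracket Q\rrbracket$ and $\llbracket P\rrbracket$, respectively. Lemma 3(3) therefore gives

$$\vdash\overline B\land g\le0\to Q\land(\neg B\to P).\tag{3}$$

By (2) again, rule $\mathbb R$ proves $\overline B\to\dot g\le0$. So dI gives $\vdash U\to[\mathsf x'=\mathsf v\,\&\,\overline B]\,g\le0$. With DW and (3), modal reasoning yields

$$\vdash U\to[\mathsf x'=\mathsf v\,\&\,\overline B]Q\qquad\text{and}\qquad\vdash U\to[\mathsf x'=\mathsf v\,\&\,\overline B](\neg B\to P).$$

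The second of these and (Exit) give $\vdash U\to\langle\mathsf x'=\mathsf v\,\&\,\overline B\rangle P$. The first and DR then give $\vdash U\to\langle\mathsf x'=\mathsf v\,\&\,Q\rangle P$. ∎

*Proof of Lemma 7.* Put

$$C\equiv Q\land|\mathsf x|\le k,\qquad R\equiv\neg C\lor P,\qquad F\equiv\langle\mathsf x'=\mathsf v\,\&\,R\rangle\neg C.$$

The formula $\neg C$ is provably equivalent to $\neg Q\lor|\mathsf x|>k$. Hence $\neg C$ and $R$ are locally provable by Lemma 4, and $F$ is locally provable by Lemma 6. By (T), it suffices to show that $F$ provably implies $[\mathsf x'=\mathsf v\,\&\,C]P$ and is true wherever that formula is true.

*The implication is provable.* Each of $\neg C$ and $\neg P$ propositionally implies $\neg(R\land C)$. Monotonicity and Uniq thus give

$$\vdash F\land\langle\mathsf x'=\mathsf v\,\&\,C\rangle\neg P\to\langle\mathsf x'=\mathsf v\,\&\,R\land C\rangle\neg(R\land C).$$

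Axiom DW refutes the right side, so $\vdash F\to[\mathsf x'=\mathsf v\,\&\,C]P$.

*The formula $F$ is true.* Let $\omega$ satisfy $[\mathsf x'=\mathsf v\,\&\,C]P$. If $\omega\notin\llbracket C\rrbracket$, the run of duration $0$ witnesses $F$. Otherwise, let $\gamma$ be the maximal solution with $\gamma(0)=\omega$. The value of $k$ is constant along $\gamma$, so $\gamma$ leaves $\llbracket C\rrbracket$ by (1). Let

$$t=\inf\{s\ge0:\gamma(s)\notin\llbracket C\rrbracket\}.$$

By Lemma 3(1), $\llbracket C\rrbracket$ is closed and $\llbracket P\rrbracket$ is open. Closedness gives $\gamma([0,t])\subseteq\llbracket C\rrbracket$, so $\gamma([0,t])\subseteq\llbracket P\rrbracket$ by the assumption on $\omega$. Openness then gives $\gamma([0,t+\eta])\subseteq\llbracket P\rrbracket$ for some $\eta>0$. By the definition of $t$, some $s\in[t,t+\eta]$ has $\gamma(s)\notin\llbracket C\rrbracket$. The run of duration $s$ witnesses $F$. ∎
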